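\documentclass[11pt]{article}

\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\com}[1]{\quad\textrm{#1}\quad}

\begin{document}

\title{A Mean Value Formula for Shock-free Solutions\\
  of the Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Young that a global
shock-free gas flow, with monotone entropy and data which vary only on
a bounded interval, either stops interacting or has an asymptotic
vacuum.  The proof rests on a mean value formula for a power of the
pressure, and does not differentiate the equations.  We also show that
the states at infinity determine which alternative occurs.
\end{abstract}

\section{Introduction}

We consider one-dimensional gas dynamics in a Lagrangian frame,
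\begin{align}
  \tau_t-u_x&=0,\nonumber\\
  u_t+p_x&=0,\label{lag}\\
  (\tfrac12u^2+e)_t+(u\,p)_x&=0,\nonumber
\end{align}
for a polytropic gas with specific volume $0<\tau<\infty$, velocity
$u$, pressure $p>0$ and internal energy $e$.  Smooth solutions tend to
steepen into shocks.  Until they do, the entropy $S$ depends only on
$x$, and acts as a fixed background which scatters the sound waves.

The standard approach to breakdown, due to Lax~\cite{Lax} and
John~\cite{John}, is to derive Riccati equations for the gradients.
For \eqref{lag} with large data it is developed
in~\cite{Chen,CYZ,CPZ,CCZ}.  A varying entropy complicates this
analysis, since a wave can pass from rarefaction to compression and
back~\cite{TY1,Chen}.  In~\cite{CY}, Chen and Young described the
solutions which never break down, in the case of monotone entropy.

We adopt their terminology.  A solution on
$\mathbb R\times[0,\infty)$ is \textbf{\emph{shock-free}} if $u$ and
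$p$ are continuous, $S=S(x)$, and finitely many vertical lines divide
the half-plane into pieces on which $u$, $p$ and $S$ are $C^1$ up to
the boundary.  This allows contact discontinuities, and includes the
solutions of~\cite{CY}, where two derivatives are assumed.  An
\textbf{\emph{asymptotic vacuum}} is a forward or backward
characteristic $x(t)$ having a finite limit as $t\to\infty$.  A
shock-free solution is \textbf{\emph{eventually noninteracting}} if,
from some time on, it is made up of a backward rarefaction on the
left, a stationary wave ($u$ and $p$ constant) in the middle, and a
forward rarefaction on the right; any of these may be trivial.  The
main result of~\cite{CY}, Theorem~2 there, is the following.

\begin{thm}
Suppose that the entropy is monotone and that the initial data are
constant on each side of a bounded interval.  Then every global
shock-free solution without an asymptotic vacuum is eventually
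noninteracting.
\end{thm}

The only earlier proof we know is that of~\cite{CY}.  It combines the
Riccati system of~\cite{Chen}, the case analysis at contacts
of~\cite{TY1}, and the blowup theorem for the $p$-system.  From these
it derives rules for when a wave can change its character, both inside
the entropy profile and at its edges, and it then follows the curve on
which the backward waves change character.

Our proof needs none of these results.  Integrating once along
characteristics, we find that a power $\phi$ of the pressure is, at
each point, an \emph{average} of its values further to the left.  So
$\phi$ takes no values inside the interaction region other than those
on its left edge.  The same identities show that on this edge, $\phi$
returns to one fixed value at arbitrarily late times.  But $\phi$ is
monotone on the edge, so it is eventually constant.  Contacts require
no separate argument, since they are just point masses in the average.

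Several ingredients come from earlier work.  Treating $x$ as the
evolution variable, with $u$ and $p$ as unknowns, is the point of view
of Temple and Young~\cite{TY1,TY2}; spatial evolution is also used
in~\cite[\S6]{CY} to construct examples.  Chen, Young and
Zhang~\cite{CYZ} integrate the Riemann invariants along
characteristics against the variation of the entropy, in order to get
$L^\infty$ bounds.  For hyperbolic maximum principles in
characteristic triangles, see Agmon, Nirenberg and Protter~\cite{ANP}.
The simple wave argument in Lemma~\ref{outside} is
classical~\cite{CF}.  What we add is the averaging property and its
use.  None of these works is needed to follow the proof.

The averaging property also tells us which alternative holds.  Denote
the initial states at $\pm\infty$ by subscripts $\pm$.  The
\textbf{\emph{Vacuum Condition}} of~\cite{CY} is
\begin{equation}
  u_+-u_-\ \ge\ \frac2{\gamma-1}\,
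  \big(\sqrt{\gamma\,p_-\tau_-}+\sqrt{\gamma\,p_+\tau_+}\,\big),
\label{VC}
\end{equation}
where $\gamma>1$ is the adiabatic exponent.

\begin{thm}
For data as in Theorem~\ref{main}, a global shock-free solution has an
asymptotic vacuum exactly when \eqref{VC} holds.
\end{thm}

Chen and Young prove that \eqref{VC} is sufficient.  They prove that
it is necessary for a single contact, and for piecewise constant
monotone entropy with nowhere compressive
data~\cite[Lemmas~4.1 and~5.3]{CY}.

Theorem~\ref{main} is proved in Sections~\ref{sec:eq}--\ref{sec:main}.
Theorem~\ref{vac} is a supplement, proved afterwards in
Section~\ref{sec:vac}.

\setcounter{thm}{0}
\section{Equations and Characteristics}
\label{sec:eq}

The equation of state and the Lagrangian sound speed are
\[
  p=K\exp(S/c_v)\,\tau^{-\gamma},\quad e=\frac{p\,\tau}{\gamma-1}
  \com{and} c=\sqrt{\gamma\,p/\tau},
\]
with constants $K,c_v>0$.  Since $S=S(x)$, equations \eqref{lag} give
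\begin{equation}
  p_t+c^2u_x=0,\qquad u_t+p_x=0.
\label{pu}
\end{equation}
We use the positive variables
\[
  \phi:=p^{\frac{\gamma-1}{2\gamma}} \com{and}
  \mu(x):=\frac{2\sqrt\gamma}{\gamma-1}\,
     \big(K\exp(S(x)/c_v)\big)^{\frac1{2\gamma}},
\]
taking $\mu$ left-continuous at its jumps.  Thus $\phi$ is continuous,
$\mu$ is an increasing function of $S$, and
\begin{equation}
  c=\frac{2\gamma}{\gamma-1}\,\frac{\phi^{\frac{\gamma+1}{\gamma-1}}}{\mu},
  \qquad \frac{dp}{c}=\mu\,d\phi,\qquad
  \mu\,\phi=\frac{2\sqrt{\gamma\,p\,\tau}}{\gamma-1}.
\label{cphi}
\end{equation}
The Riemann invariants are
\[
  s:=u+\mu\,\phi \com{and} r:=u-\mu\,\phi.
\]

\subsection{Characteristic Relations}

Forward and backward characteristics are the graphs $t(x)$ with
$dt/dx=1/c$ and $dt/dx=-1/c$, respectively.  The function $1/c$ is
piecewise continuous in $x$ and locally Lipschitz in $t$.  Hence
exactly one characteristic of each family passes through each point,
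and characteristics continue across contacts.

Along a characteristic, \eqref{pu} gives $du\pm dp/c=0$, that is,
$du\pm\mu\,d\phi=0$, with the upper sign for the forward family.  Here
$u$ and $\phi$ are continuous, piecewise $C^1$ functions of $x$, so we
may integrate by parts.  For a forward arc $AP$ and a backward arc
$BP$, each having $P$ as its right endpoint, we get
\begin{equation}
  s(P)=s(A)+\int_{AP}\phi\,d\mu \com{and}
  r(P)=r(B)-\int_{BP}\phi\,d\mu.
\label{rs}
\end{equation}
These are Riemann--Stieltjes integrals, taken in the direction of
increasing $x$, so they include the jumps of $\mu$.

\subsection{Outgoing Waves}

From now on we fix a global shock-free solution whose data are
constant for $x\le x_0$ and for $x\ge x_1$.  We enlarge $[x_0,x_1]$ so
that the finitely many exceptional lines lie strictly between $x_0$
and $x_1$, and write $\Sigma:=[x_0,x_1]\times[0,\infty)$.

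\begin{lemma}
\label{outside}
For $x\le x_0$ the solution is a backward rarefaction: $s\equiv s_-$,
and $\phi$ is constant on backward characteristics and non-increasing
in $t$.  For $x\ge x_1$ it is a forward rarefaction: $r\equiv r_+$, and
$\phi$ is constant on forward characteristics and non-increasing
in~$t$.
\end{lemma}

\begin{proof}
By symmetry we consider only $x\le x_0$.  There $d\mu=0$, so $s$ and
$r$ are constant on forward and backward characteristics,
respectively.

We first recall why the speed of propagation is finite.  Take a closed
triangle whose base lies in $\{t=0,\ x\le x_0\}$ and whose sides have
speeds $\pm2c_-$.  For as long as $c<2c_-$ in the triangle, both
characteristics through any of its points lead back to the base, so
the state is the initial one and $c=c_-$.  By continuity, $c$ never
reaches $2c_-$ in the triangle.  Thus the solution is constant for
$x\le x_0-2c_-t$.

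Every forward characteristic in $x\le x_0$ comes from this region, so
$s\equiv s_-$.  Then $\phi=(s_--r)/(2\mu_-)$, and with it $c$, is
constant on backward characteristics, which are therefore straight.
If $t<t'$ and $\phi(x,t)<\phi(x,t')$, the backward characteristic from
$(x,t')$ is faster than the one from $(x,t)$.  The two then meet, at a
point where $\phi$ has two different values, which is impossible.
\end{proof}

\section{Pressure in a Characteristic Triangle}
\label{sec:tri}

In this section the entropy is non-decreasing, so that $d\mu\ge0$.

\begin{definition}
A point $P\in\Sigma$ is \emph{accessible} if the forward and backward
characteristics through $P$, followed to the left, both reach the line
$x=x_0$, at points $A$ and $B$ respectively.  The compact region
between them is the \emph{triangle} $\Delta(P)$, and the segment $AB$
is its \emph{base}.
\end{definition}

Triangles are nested: each $P'\in\Delta(P)$ is accessible, and
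$\Delta(P')\subset\Delta(P)$.  Indeed, going left from $P'$, the
forward characteristic descends but cannot cross $AP$, and the
backward one rises but cannot cross $BP$; see Figure~\ref{fig}.

\begin{figure}[htp]\centering
\begin{tikzpicture}[scale=0.8]
\draw[->] (-3,0) -- (-3,1.5) node[left] {$t$};
\draw[->] (-3,0) -- (-1.5,0) node[below] {$x$};
\draw[dashed] (0,0) node[below] {$x_0$} -- (0,4.6);
\draw[dashed] (6,0) node[below] {$x_1$} -- (6,4.6);
\draw[thick] (0,0.3) .. controls (2,0.7) and (3.5,1.2) .. (5,2.1)
  .. controls (3.5,2.7) and (2,3.3) .. (0,4.3) -- cycle;
\draw (0,1.3) .. controls (1,1.5) and (1.8,1.8) .. (2.5,2.1)
  .. controls (1.8,2.35) and (1,2.7) .. (0,3.15);
\node[left] at (0,0.3) {$A$};
\node[left] at (0,4.3) {$B$};
\node[right] at (5,2.1) {$P$};
\node[right] at (2.5,2.1) {$P'$};
\end{tikzpicture}
\caption{Nested characteristic triangles}\label{fig}
\end{figure}

On the line $x=x_0$ we have $s=s_-$ and $r=s_--2\mu_-\phi$, by
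Lemma~\ref{outside}.  At an accessible point $P=(x,t)$, relations
\eqref{rs} thus read
\begin{align}
  s(P)-s_-&=\int_{AP}\phi\,d\mu,\nonumber\\
  s_--r(P)&=2\mu_-\,\phi(B)+\int_{BP}\phi\,d\mu.\label{back}
\end{align}
Their sum is the mean value formula
\begin{equation}
  2\mu(x)\,\phi(P)=2\mu_-\,\phi(B)
     +\int_{AP}\phi\,d\mu+\int_{BP}\phi\,d\mu.
\label{mean}
\end{equation}
The weights on the right are non-negative, and their total is
$2\mu_-+2(\mu(x)-\mu_-)=2\mu(x)$.

\begin{lemma}
\label{range}
Every value taken by $\phi$ in a triangle is also taken on its base.
\end{lemma}

\begin{proof}
Let $\lambda$ be such a value, and let $P$ be a leftmost point of the
given triangle at which $\phi=\lambda$.  Suppose that $P$ is not on
the base.  The set $\Delta(P)\setminus\{P\}$ is connected, and lies in
the given triangle strictly to the left of $P$, so $\phi-\lambda$ has
one strict sign on it.  But \eqref{mean} gives
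\[
  0=2\mu_-\,(\phi(B)-\lambda)
    +\int_{AP}(\phi-\lambda)\,d\mu+\int_{BP}(\phi-\lambda)\,d\mu.
\]
The first term is nonzero and neither integral has the opposite sign,
a contradiction.
\end{proof}

\section{Solutions with Monotone Entropy}
\label{sec:main}

We can now prove the theorem of Chen and Young.  The final value of
$\phi$ will be
\[
  \phi_*:=\frac{s_--r_+}{\mu_-+\mu_+}.
\]

\begin{thm}
\label{main}
Suppose that the entropy is monotone and that the initial data are
constant on each side of a bounded interval.  Then every global
shock-free solution without an asymptotic vacuum is eventually
noninteracting.
\end{thm}

\begin{proof}
Using the symmetry $(x,u)\mapsto(-x,-u)$, we may take the entropy to
be non-decreasing.  A characteristic $x(t)$ which stayed in
$[x_0,x_1]$ for all later times would be monotone and bounded, and so
would be an asymptotic vacuum.  Hence every forward characteristic in
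$\Sigma$ reaches $x_1$, and every backward one reaches $x_0$.

Given $T\ge0$, follow the forward characteristic from $A=(x_0,T)$ to a
point $P$ on $x=x_1$, and then the backward characteristic from $P$ to
a point $B$ on $x=x_0$.  Since $r(P)=r_+$, equation \eqref{back}
becomes
\[
  (\mu_-+\mu_+)\,\phi_*=2\mu_-\,\phi(B)+\int_{BP}\phi\,d\mu.
\]
The weights on the right add up to $\mu_-+\mu_+$.  So $\phi_*$ is an
average of the continuous function $\phi$ over the arc $BP$, and is
therefore a value of $\phi$ on that arc.  By Lemma~\ref{range}, it is
also a value of $\phi$ on $AB$.

Since $T$ was arbitrary, $\phi(x_0,t)=\phi_*$ at arbitrarily late
times.  By Lemma~\ref{outside}, $\phi(x_0,t)$ is monotone.  If $T_0$
is any one of these times, it follows that
\[
  \phi(x_0,t)=\phi_* \com{for all} t\ge T_0.
\]

Let the forward characteristic $\Gamma$ from $(x_0,T_0)$ reach $x_1$
at time $T_1$.  Forward characteristics cannot cross $\Gamma$, so each
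point of $\Sigma$ with $t\ge T_1$ is accessible, and the base of its
triangle lies in $t\ge T_0$.  By Lemma~\ref{range},
$\phi\equiv\phi_*$ on $[x_0,x_1]\times[T_1,\infty)$.  Thus $p$ is
constant there, and so is $u$, by \eqref{pu} and continuity.  By
Lemma~\ref{outside}, this stationary wave has a backward rarefaction
on its left and a forward rarefaction on its right.
\end{proof}

Monotonicity of the entropy was used only to make the weights
non-negative.  It cannot be dropped, as the example with two contacts
in~\cite[\S7]{CY} shows.

\section{The Vacuum Condition}
\label{sec:vac}

By \eqref{cphi}, condition \eqref{VC} says that $r_+\ge s_-$, that is,
$\phi_*\le0$.  To exclude a vacuum when $\phi_*>0$, we first bound
$\phi$ in the outgoing waves.

\begin{lemma}
\label{lower}
We have $\phi\ge\phi_*$ for $x\le x_0$ and for $x\ge x_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{outside}, it suffices to prove this on the two edges of
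$\Sigma$.  There $\phi(x_i,t)$ decreases to a limit $\ell_i\ge0$, and
\[
  u(x_0,t)=s_--\mu_-\,\phi(x_0,t),\qquad
  u(x_1,t)=r_++\mu_+\,\phi(x_1,t).
\]
We integrate \eqref{lag} over $[x_0,x_1]$, noting that the fluxes are
continuous at contacts.  The energy flux $u\,p$ is bounded on the
edges and $e>0$, so $\int u^2\,dx=O(t)$, and hence
$\int u\,dx=O(\sqrt t)$, as $t\to\infty$.  The limit of
\[
  \frac d{dt}\int u\,dx=p(x_0,t)-p(x_1,t)
\]
must therefore be zero, so $\ell_0=\ell_1=:\ell$.  Finally,
\[
  \frac d{dt}\int\tau\,dx=u(x_1,t)-u(x_0,t)
  \ \longrightarrow\ (\mu_-+\mu_+)\,(\ell-\phi_*),
\]
and since the volume stays positive, $\ell\ge\phi_*$.
\end{proof}

\begin{thm}
\label{vac}
For data as in Theorem~\ref{main}, a global shock-free solution has an
asymptotic vacuum exactly when \eqref{VC} holds.
\end{thm}

\begin{proof}
Again take the entropy to be non-decreasing.  If there is no
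asymptotic vacuum, the proof of Theorem~\ref{main} shows that $\phi_*$
is a value of $\phi$.  So $\phi_*>0$, and \eqref{VC} fails.

Conversely, suppose that $\phi_*>0$.  Let $c_*(x)$ be the speed
\eqref{cphi} at $\phi=\phi_*$, and set
$L:=\int_{x_0}^{x_1}dx/c_*(x)$.  By Lemmas~\ref{range}
and~\ref{lower}, $\phi\ge\phi_*$ at every accessible point.  Hence a
characteristic arc made of accessible points spans a time of at most
$L$, and the base of any triangle has length at most $2L$.

Fix $T>L$.  Follow to the right the forward characteristic from
$(x_0,0)$ and the backward characteristic from $(x_0,2T)$.  They do
not meet in $\Sigma$, since they would then bound a triangle with base
of length $2T$.  As the first rises and the second descends, both stay
in $0\le t\le2T$, and so both reach $x_1$.  Characteristics of one
family do not cross, so all points of $\Sigma$ on or between these two
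curves are accessible.  In particular each curve spans a time of at
most $L$, so the segment $[x_0,x_1]\times\{T\}$ lies between them, and
$\phi\ge\phi_*$ on it.

Together with Lemma~\ref{lower}, this gives $\phi\ge\phi_*$ outside
the compact set $[x_0,x_1]\times[0,L]$, on which $\phi$ is continuous
and positive.  Thus $c$ has a positive lower bound, and there is no
asymptotic vacuum.
\end{proof}

When $\phi_*>0$, taking $T=0$ in the proof of Theorem~\ref{main} now
gives $T_0\le2L$ and $T_1\le3L$.  So all interaction is over by time
$3L$.

\end{document}
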